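# NONMONOTONE MODE COUNTS FOR NON-GAUSSIAN KERNELS: FIVE POINTS SUFFICE

Claude

*Autonomous unpublished manuscript*

With a Gaussian kernel, the number of modes of a density estimator never increases with the bandwidth. Hall, Minnotte and Zhang showed that this property fails for certain compactly supported kernels, in some cases only with an unspecified positive probability. We show that, under mild smoothness conditions, it fails for every non-Gaussian unimodal kernel, with probability tending to 1 exponentially fast, whatever the sampled density. If the kernel is symmetric, and either compactly supported or analytic, failure has positive probability for every sample size $n\ge5$. The number five cannot be reduced, and without symmetry there is no universal threshold. For smooth compactly supported kernels, nonmonotonicity also reaches the scale $n^{-1/5}$ of the critical bandwidth.

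*AMS subject classifications.* Primary 62G07; secondary 62G20.
*Key words and phrases.* Critical bandwidth, density estimation, kernel methods, modality, scale space.

**1. Introduction.** Silverman (1981) observed that the number of modes of a Gaussian kernel density estimator is a nonincreasing function of the bandwidth. His test for multimodality rests on this fact, as do the scale-space methods of Chaudhuri and Marron (2000). It is natural to ask whether any other kernel has the property, and how much data is needed to expose one that does not.

The closest earlier results are due to Hall, Minnotte and Zhang (2004), hereafter HMZ. Their Theorem 2.2 gives nonmonotonicity with probability 1, for $n\ge2$, when a symmetric kernel on $[-1,1]$ is strictly concave somewhere in $(\frac12,1)$. Their Theorem 2.3 gives it with positive probability, for $n\ge3$, under a condition on the sum of three translates of the kernel. For the multiweight kernels $C_\theta(1-x^2)^\theta$, these results cover $\theta<5/2$ and $5/2\le\theta\le11/2$, respectively. They do not treat larger $\theta$ or unbounded support. Nor do they say whether, for the triweight kernel, nonmonotonicity is rare or typical.

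There is a related literature in computer vision. Babaud, Witkin, Baudin and Duda (1986) and Yuille and Poggio (1986) showed, under regularity conditions, that only Gaussian smoothing never creates extrema or zero crossings in an arbitrary signal. See also Schoenberg (1950), Lindeberg (1990) and, for the circle, Huckemann et al. (2016). There the signal may be chosen freely. Here it consists of $n$ equal point masses at random positions. Moreover, the creation of a mode does not by itself increase the count, since another mode might vanish at the same bandwidth.

We remove the shape conditions of HMZ, find the smallest sample size that works for all the symmetric kernels described in the abstract, and show that nonmonotonicity is typical. The mechanism is as follows. When a mode meets an antimode, the sign of a product of two derivatives decides whether the pair is being created or destroyed. For the Gaussian kernel the heat equation ties the two factors together. Four symmetrically placed points make both factors vanish, and a fifth point, far out in the tail of the kernel, disturbs their relationship unless the kernel is Gaussian. This is an instance of the hysteresis found in a perturbed pitchfork bifurcation [Golubitsky and Schaeffer (1985)].

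Results are stated in Sections 2 and 3, and proved in Section 4.

## 2. Theory describing nonmonotonicity.

2.1. *Preliminaries.* Let $X_1,\dots,X_n$ be a random sample from a distribution with density $f$, and put

$$\hat f_h(x)=\frac1{nh}\sum_{i=1}^nK\Big(\frac{x-X_i}h\Big).\tag{2.1}$$

Throughout Section 2, $f$ is arbitrary. Let $N(h)$ be the number of modes, that is, strict local maxima, of $\hat f_h$, and define

$$\pi_n=P\{N\text{ is nonincreasing on }(0,\infty)\}.$$

For a Gaussian kernel, $\pi_n=1$. We assume that:

(2.2) $K$ is a continuous unimodal probability density, positive on an open interval $J$ and zero elsewhere; on $J$, $K''$ is continuous and has finitely many zeros, and $K$ has four continuous derivatives except at finitely many points.

Nothing is assumed about the derivatives of $K$ at the ends of $J$.

2.2. *Symmetric kernels.* Our main result is the following.

THEOREM 2.1. *Assume* (2.2), *and that $K$ is symmetric and either compactly supported or real-analytic on the line. If $K$ is not Gaussian, there exists $c=c(K,f)>0$ such that*

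$$\pi_n\le e^{-cn}\qquad\text{for every }n\ge5.$$

The theorem applies to the multiweight kernels for every $\theta>0$, and to the tricube, cosine, logistic, Cauchy and Student kernels. By the Borel–Cantelli lemma, with probability 1 the mode count is nonmonotone for all sufficiently large $n$. The range of $n$ is best possible.

THEOREM 2.2. *There is a symmetric, compactly supported, infinitely differentiable kernel satisfying* (2.2) *such that $\pi_n=1$ for all $n\le4$ and all $f$.*

2.3. *General kernels.* Symmetry and analyticity are needed only for the value of the threshold.

THEOREM 2.3. (a) *Assume* (2.2), *and that $K$ has two continuous derivatives on the line. If $K$ is not Gaussian, there exist $m=m(K)$ and $c=c(K,f)>0$ such that $\pi_n\le e^{-cn}$ for all $n\ge m$.*

(b) *For each $n_0$ there is an asymmetric analytic kernel satisfying* (2.2) *for which $N$ is nonincreasing for every sample of size at most $n_0$.*

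Thus, among the kernels in part (a), $\pi_n$ either equals 1 identically or decays exponentially, and the first case characterises the Gaussian.

We have not determined whether $m=5$ suffices for symmetric kernels that have unbounded support and are not analytic. Kernels with a corner inside their support, such as the triangular kernel, lie outside (2.2).

**3. Nonmonotonicity and the critical bandwidth.** The increases in $N$ that we use to prove Theorem 2.1 occur at bandwidths of order $n^{-1}$. Larger bandwidths are affected too.

THEOREM 3.1. *Assume* (2.2), *and that $K$ is compactly supported with two continuous derivatives on the line. Suppose $f$ has two continuous derivatives near a point $x_0$ at which $f(x_0)>0$ and $f'(x_0)=0$. Then for every $C>0$,*

$$\liminf_{n\to\infty}P\{N(h_1)<N(h_2)\text{ for some }h_2>h_1\ge Cn^{-1/5}\}>0.$$

Theorem 3.2 of HMZ shows, under its conditions, that the critical bandwidth above which $N\equiv1$ is of size $n^{-1/5}$. The order in Theorem 3.1 therefore cannot be increased. In particular, for the triweight kernel, nonmonotonicity is not confined to bandwidths of smaller order than the critical one.

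## 4. Technical arguments.

4.1. *Births.* Write $\psi=K'$ and $\chi=K''$. Let $\Sigma$ be the finite set comprising the finite endpoints of $J$ and the points where $K$ is not $C^4$. Let $\Sigma'$ be $\Sigma$ together with the zeros of $\chi$ in $J$. Near each end of $J$, $\psi$ is monotone. Hence it has one-sided limits, and in an unbounded tail $\psi$, $\chi$, $u\psi$ and $u\chi$ are integrable and $u\psi\to0$.

The *configuration* at $(x,h)$ is the vector $u$ with $u_i=(x-X_i)/h$. Put $F(x,h)=nh^2\hat f_h'(x)$, $w_i=(\chi(u_i),\chi'(u_i))$ and

$$s_1=\sum\psi(u_i),\quad s_2=\sum\chi(u_i),\quad s_3=\sum\chi'(u_i),\quad s_4=\sum u_i\chi(u_i).$$

Then $F=s_1$, $hF_x=s_2$, $h^2F_{xx}=s_3$ and $hF_h=-s_4$. Where $s_1=s_2=0$, a mode and an antimode are created as $h$ increases if $s_3s_4>0$, and destroyed if $s_3s_4<0$. We use the general position condition

(G) five of the vectors $w_i$ are nonzero, with no three of these five parallel.

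A configuration is a *fold birth* if no $u_i$ is in $\Sigma$, $s_1=s_2=0$, $s_3s_4>0$, and (G) holds.

When $J=(-\rho,\rho)$ is bounded, put $p_0=\liminf_{t\downarrow0}\psi(t-\rho)/t$. A configuration is an *edge birth* if:

- $u_j=-\rho$ for one index $j$, and no other $u_i$ is in $\Sigma$;
- the sums over $i\ne j$ satisfy $s_1=0$, $0<-s_2<p_0$ and $s_4+\rho s_2>0$;
- (G) holds with $w_j$, redefined as $(0,1)$, among the five vectors.

An edge birth also creates a mode. To see this, let $\tilde F$ be $F$ with its $j$th term omitted. The value of $\tilde F$ at the moving point $X_j-\rho h$ passes through zero with derivative $-(s_4+\rho s_2)/h<0$. While that value is positive, $F>0$ nearby, because $-s_2<p_0$. Once it is negative, $F$ has a downcrossing just to the left, where $F=\tilde F$.

The first lemma shows that a birth is almost never cancelled elsewhere.

LEMMA 4.1. *For Lebesgue almost every sample, if the configuration at some $(x,h)$ is a birth, then $N(h-\delta)<N(h+\delta)$ for all small $\delta>0$.*

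PROOF. *Step* 1: *Reduction.* Locally the births form a $C^1$ manifold $M$ of dimension $n-2$. The map $(x,h,u)\mapsto x\mathbf 1-hu$ sends null sets to null sets. So it suffices to treat the sample $X=-u$, at $(x,h)=(0,1)$, for almost every $u\in M$. Let (G) refer to the indices $1,\dots,5$. References to $j$ apply to edge births only.

Put $p_i=\chi(u_i)$, except that $p_j=-\sum_{i\ne j}p_i$. For a tangent vector $v$ put $t_i=v_i$, except that $t_j=dp_j(v)$; note that $v_j=0$. In these coordinates

$$T_uM=\Big\{t:\sum t_iw_i=0\Big\}.$$

By (G), any two of the $t_i$ can be prescribed freely. Hence, for almost every $u$, no difference $u_i-u_k$ with $i\neq k$ lies in $\Sigma'-\Sigma'$. Also, $\mathbf 1\notin T_uM$, and $p$ is a nonzero normal to the hyperplane $T_uM+\mathbb R\mathbf 1$.

Call $T\in\mathbb R$ *stable* in each of these cases:

- at most one $u_i+T$ lies in $\bar J$;
- no $u_i+T$ is an endpoint of $J$, and $(F,F_x)\ne(0,0)$ at $(T,1)$;
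- some $u_i+T$ is an endpoint of $J$, and both one-sided limits of $F(\cdot,1)$ at $T$ are nonzero.

Near a stable point the number of modes is finite and constant for $h$ near 1. (At an endpoint $F$ can only jump upward, so there is no mode there.) By unimodality all modes lie in a compact set. It is therefore enough to show that a mode is created at every unstable $T$.

*Step* 2: *Differentiation.* Let $T$ be unstable. Let $k$ be the index, if there is one, for which $u_k+T=\sigma\in\Sigma$. Put $q_i=\chi(u_i+T)$, except that $q_k=-\sum_{i\ne k}q_i$. Then $\sum q_i=0$. Also $q\ne0$, since at least two of the $u_i+T$ lie in $\bar J$ and at most one lies in $\Sigma'$.

We use the following principle. If $B$ is a $C^1$ map on an open subset of $M\times\mathbb R$, then for almost every $u$, at every zero $(u,T)$ of $B$, there is a linear functional $\tau$ on $T_uM$ with $dB(v,\tau(v))\equiv0$. Indeed, where $\partial_TB\neq0$ the zeros lie locally on a graph $T=T(u)$, and the derivative of $B(u,T(u))$ vanishes almost everywhere on its zero set. Where $\partial_TB=0$ but some component has $d_uB_l\ne0$, the point is critical for the projection of $\{B_l=0\}$ to $M$, and Sard's theorem applies. When $k$ exists we work directly on the graph $T=\sigma-u_k$, so that $\tau=-v_k$.

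Apply this to the equation $\sum\psi(u_i+T)=0$, in which the $k$th term is replaced by the appropriate constant $\psi(\sigma\pm)$. We obtain $\sum q_iv_i=0$ on $T_uM$. Hence $q=\lambda p$ with $\lambda\ne0$.

Now apply the principle to $q\wedge p=0$. There are linear functionals $\tau$ and $\ell$ with $dq=\lambda\,dp+\ell p$. Thus

$$\chi'(u_i+T)(v_i+\tau)=\lambda\,dp_i+\ell p_i\quad(i\ne k),\qquad v_k+\tau=0.\tag{4.1}$$

*Step* 3: *Linear algebra.* Call $i$ *matched* if $i=j=k$, or if $i\notin\{j,k\}$ and $\chi'(u_i+T)=\lambda\chi'(u_i)$. By (4.1), if $i$ is unmatched then $t_i$ is a linear combination of $\tau$ and $\ell$. If $i$ is matched then

$$\lambda w_i^{(2)}\tau=w_i^{(1)}\ell,\tag{4.2}$$

where superscripts denote components.

Let $V$ be the three-dimensional subspace of $T_uM$ on which $t_i=0$ for $i>5$, and let $V_0=V\cap\{\tau=\ell=0\}$. Vectors in $V_0$ are supported on the matched indices among $1,\dots,5$. Since $\dim V_0\ge1$, there is such an index. By (4.2), $\tau$ and $\ell$ are then linearly dependent, so $\dim V_0\ge2$. As the $w_i$ are nonzero, there must be at least three matched indices among $1,\dots,5$. Two of them have nonparallel $w_i$, so (4.2) gives $\tau=\ell=0$ on $T_uM$. No $t_i$ vanishes identically, and so *every* index is matched.

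For a fold birth this means that $k$ does not exist, and that $s_3$ and $s_4$ at $u+T\mathbf 1$ are $\lambda$ times their values at $u$. (For $s_4$, use $s_2=0$.) Their product is positive, so a mode is created at $T$.

For an edge birth it means that $k=j$. If $\sigma=\rho$, every other point that was in $J$ has left it, contradicting $q=\lambda p$. If $\sigma\in J$, instability gives $q_j=\chi(\sigma)$, a constant. Then almost everywhere $0=dq_j=\lambda t_j$, which is false. So $\sigma=-\rho$ and $T=0$. $\square$

Say that a function *emerges* in a rectangle $Q=[x_1,x_2]\times[h_1,h_2]$ if it, or its negative, is negative on the bottom and on both vertical sides, but positive somewhere in $Q$. This property is open in the uniform norm. Near a fold birth, $F$ emerges in arbitrarily small rectangles.

LEMMA 4.2. *The following holds for almost every sample. Suppose $F$ emerges in $Q$, and at each point of $Q$, (G) holds for five indices with $u_i\notin\Sigma$. Suppose also that $K\in C^2(\mathbb R)$, or that no $u_i$ meets $\Sigma$ on $Q$. Then $Q$ contains a fold birth.*

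PROOF. Take $F$ negative on the bottom of $Q$. At the first $h$ for which $\max_xF=0$, the maximiser satisfies $s_1=s_2=0$.

Consider the triples $(x,h,X)$ that satisfy these two equations and (G), with exactly $l$ of the $u_i$ at prescribed points of $\Sigma$. They form a $C^1$ manifold of dimension $n-l$. For almost every $X$, therefore, only $l=0$ occurs. By Sard's theorem we may also assume that the Jacobian $-F_hF_{xx}$ of $(F,F_x)$ in $(x,h)$ is nonzero. At our point $F_{xx}\le0\le F_h$, so $s_3s_4>0$. $\square$

LEMMA 4.3. *If there is a birth with $m$ points, then $\pi_n\le e^{-cn}$ for some $c>0$ and all $n\ge m$.*

PROOF. Take $R$ with $\Sigma'\subset(-R,R)$. Put $\Psi(t)=\sup_{|u|\ge t}|\psi(u)|$ for $t\ge R$, and $\Psi(t)=\infty$ for $t<R$. Then $\Psi$ is nonincreasing, and integrable on $[R,\infty)$.

There are a bounded open set $O\subset\mathbb R^m$ and $\varepsilon>0$ with the following property. Almost every sample is nonmonotone if, for some $x_0$ and $h_0$, $m$ of its points form a vector in $x_0\mathbf 1+h_0O$ and the others satisfy

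$$\sum\Psi\{|X_i-x_0|/(2h_0)\}\le\varepsilon.\tag{4.3}$$

For a fold birth this follows from Lemmas 4.1 and 4.2, since (4.3) bounds the contribution of the other points to $F$. For an edge birth the other points contribute nothing, the birth persists by the implicit function theorem, and Lemma 4.1 applies. Taking $x_0$ to be a density point of $\{f>0\}$, and $h_0$ small, shows that $\pi_n<1$ for each $n\ge m$.

For large $n$, divide the line into cells of length $1/n$. Choose $\Lambda$ so that $\{\Lambda^{-1}<f<\Lambda\}$ has positive measure. Call a cell *regular* if its probability lies in $[(2\Lambda n)^{-1},2\Lambda/n]$ and the conditional law on it is within $\eta$ of uniform in total variation. The cell averages of $f$ converge to $f$ in $L^1$. Hence there are at least $c_1n$ regular cells once $n\ge n(\eta)$, where $c_1>0$ does not depend on $\eta$.

Each regular cell contains exactly $m$ data points with probability bounded below. By the bounded differences inequality [McDiarmid (1989)], at least $c_2n$ of them do so, except with probability $e^{-c_3n}$. Again the constants do not depend on $\eta$.

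Take $h_0=\delta/n$, and let $x_0$ be the midpoint of a cell. Let $n_l$ be the count in cell $l$. For cell $k$, the points outside it contribute at most $\sum_{l\ne k}n_l\Psi\{|l-k|/(4\delta)\}$ to (4.3). The total of these bounds over $k$ is $2n\sum_{r\ge1}\Psi\{r/(4\delta)\}$. Fix $\delta$ so small that this total is at most $\varepsilon c_2n/2$, and that $\delta O\subset(-\frac12,\frac12)^m$. Then at least $c_2n/2$ of the cells found above satisfy (4.3).

Finally put $\eta=\delta^m|O|/(2m)$. Given the cell labels of all the data, each of these cells independently has its points in $x_0\mathbf 1+h_0O$ with probability at least $\delta^m|O|/2$. The exponential bound follows. $\square$

The next lemma adapts the linear dependence argument of Babaud et al. (1986) and Yuille and Poggio (1986).

LEMMA 4.4. *Let $K\in C^2(\mathbb R)$ satisfy* (2.2). *If $\alpha\chi'+\beta\chi+\kappa u\chi+\nu\psi\ge0$ on $J\setminus\Sigma$, with coefficients not all zero, then $K$ is Gaussian.*

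PROOF. The antiderivative $Y=\alpha\chi+\beta\psi+\kappa u\psi+(\nu-\kappa)K$ is nondecreasing and integrable on the line, so $Y\equiv0$. From $\int Y=0$ we get $\nu=2\kappa$. Hence $Y$ is the derivative of $\alpha K'+(\beta+\kappa u)K$. This function vanishes at infinity, and so vanishes identically. If $\alpha=0$ then all the coefficients vanish. Thus $\alpha\neq0$ and $\log K$ is quadratic. $\square$

4.2. *Proof of Theorem* 2.1. Write $J=(-\rho,\rho)$ with $\rho\le\infty$, and put $\Phi=-\psi$ on $(0,\rho)$.

If $\chi<0$ near $\rho$, then $\rho<\infty$, and the argument for Theorem 2.2 of HMZ gives $\pi_n=0$. Indeed, let $S$ be the smallest spacing of the data. When $S/(2h)$ is just below $\rho$, every data point is a mode, and so is the midpoint of that spacing. For small $h$ there are only $n$ modes.

So assume that $\chi>0$ near $\rho$. By Lemma 4.3 it suffices to find a birth with five points.

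*Four symmetric points.* Since $\chi<0$ just to the right of 0, it changes from negative to positive at some $\xi>0$. Take a small $\gamma>0$ such that $\pm\gamma$ are regular values of $\chi$ and are not attained on $\Sigma\cap J$. Let $a$ be the first point to the right of $\xi$ at which $\chi=\gamma$. Let $b$ be the last point to its left at which $\chi=-\gamma$. Then

$$a>b>0,\qquad\chi(a)=-\chi(b)>0,\qquad\chi'(a)>0,\qquad\chi'(b)>0.\tag{4.4}$$

Consider the quadruples $(\alpha+a,\alpha-a,\beta+\tilde b,\beta-\tilde b)$. At $(\alpha,\beta,\tilde b)=(0,0,b)$ all four sums $s_1,\dots,s_4$ vanish. The Jacobian of $(s_1,s_2,s_4)$ there is

$$\pm8\chi(a)\chi'(b)\{a\chi'(a)+b\chi'(b)\}\ne0.$$

Hence every small $z=(z_1,z_2,z_4)$ is the value of $(s_1,s_2,s_4)$ for a nearby quadruple. For that quadruple $s_3=\Theta(z)$, where $\Theta$ is $C^1$ and $\Theta(0)=0$. The four ratios $\chi'(u_i)/\chi(u_i)$ are close to $\pm\chi'(a)/\gamma$ and $\pm\chi'(b)/\gamma$. Thus two are positive, two are negative, and all are bounded.

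*Compact support.* Suppose $p_0>0$. Take $z=(0,-p,2\rho p)$ with $p\in(0,p_0)$ small, and adjoin the point $-\rho$. This is an edge birth.

Suppose $p_0=0$. Then $\Phi(\rho-)=0$ and $\liminf_{t\uparrow\rho}\chi(t)=0$, so $E_0=\Phi+\chi$ has lower limit 0 at $\rho$. Since $\rho$ is finite, $(\log E_0)'$ is unbounded below on the set where $E_0$ is less than any given positive number. Also $E_0'=\chi'-\chi$. So for any $\Lambda$ there is a $t$ with $E_0(t)$ arbitrarily small and $\chi'(t)\le-\Lambda E_0(t)$.

Adjoin $t$ to the quadruple with $z=(-\psi(t),-\chi(t),-t\chi(t)-E_0(t))$. For the five points,

$$s_1=s_2=0,\qquad s_4=-E_0(t)<0,\qquad s_3=\chi'(t)+\Theta(z)\le(C-\Lambda)E_0(t),$$

where $C$ does not depend on $\Lambda$. For large $\Lambda$ we have $s_3<0$, and (G) holds because $|\chi'(t)/\chi(t)|\ge\Lambda$. This is a fold birth.

*Analytic kernels.* Here $\rho=\infty$. We suppose that there is no birth with five points, and show that $K$ is Gaussian.

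The pairs (4.4) form a curve $b=b(a)$. If $\chi'(a)=\chi'(b)$ along it, then $a+b$ equals a constant $A>0$, and $\chi(A-u)\equiv-\chi(u)$. Since $\chi$ is even it would be antiperiodic, which is impossible. So restrict $a$ to an interval on which $\chi'(a)\ne\chi'(b)$. The four ratios are then distinct, and (G) holds for any fifth point with $\chi\ne0$.

For each pair, $\Theta(z)=-\nu z_1-\kappa z_4+O(|z|^2)$. Differentiating in $\alpha$ and $\beta$ shows that

$$\chi''+\kappa(u\chi)'+\nu\chi=0\qquad\text{at }u=a\text{ and }u=b.\tag{4.5}$$

Fix $t_0\geq1$ beyond which $\chi>0$. The function $E(t)=\Phi(t)+t\chi(t)$ is integrable on $(t_0,\infty)$. Put $\mathcal S=\{t>t_0:E(t)<\varepsilon\}$, with $\varepsilon$ small. Its complement in $(t_0,\infty)$ has finite measure.

Adjoin $t\in\mathcal S$ to the quadruple with $z=(-\psi(t),-\chi(t),\delta-t\chi(t))$. Then $s_1=s_2=0$ and $s_4=\delta$. Neither sign of small $\delta$ gives a birth, so $s_3=0$ at $\delta=0$. Therefore

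$$\chi'+\kappa t\chi-\nu\Phi=O(E^2)\qquad\text{on }\mathcal S.\tag{4.6}$$

We claim that $(\kappa,\nu)$ is the same for all pairs. If not, subtraction gives $\kappa_0t\chi-\nu_0\Phi=O(E^2)$ on $\mathcal S$, with $(\kappa_0,\nu_0)\ne(0,0)$. We decrease $\varepsilon$ as necessary.

If $\kappa_0=0$ then $\Phi\le Ct^2\chi^2$ on $\mathcal S$. Hence $-(\sqrt\Phi)'\ge c/t$ there. This is impossible, because $\int_{\mathcal S}dt/t=\infty$.

If $\kappa_0\ne0$ then $E\le C\Phi$ on $\mathcal S$. Since $\Phi\to0$, continuity shows that $\mathcal S$ contains a half-line. On it, $-t\Phi'/\Phi=r+O(\Phi)$, where $r=\nu_0/\kappa_0$. As $t\Phi\to0$, we deduce that $\Phi\sim Ct^{-r}$ with $C>0$. Integrability of $t\Phi$ gives $r>2$, and so $\chi\sim Crt^{-r-1}$. Now (4.6) reads

$$\chi'=(\nu-\kappa r)\Phi+O(\Phi^2).$$

On integration, either $|\chi|\asymp t^{1-r}$ or $\chi=O(t^{1-2r})$. Both contradict $\chi\sim Crt^{-r-1}$, since $r>2$. The claim is proved.

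Thus the equation in (4.5) holds on an interval with constant coefficients $\kappa$ and $\nu$, and by analyticity it holds everywhere. The odd function $\chi'+\kappa u\chi+\nu\psi$ is then constant, and so is zero. By Lemma 4.4, $K$ is Gaussian.

4.3. *Proof of Theorem* 2.2. We cut off the Gaussian kernel smoothly, far from its centre. Put $\phi(u)=e^{-u^2/2}$.

LEMMA 4.5. *If one, two or three points satisfy $\sum_i\phi^{(l)}(u_i)=0$ for $l=1,2,3$, then there are two points and they are $\pm1$.*

PROOF. The equations say that the probability measure $\mu$ with masses proportional to $\phi(u_i)$ at the $u_i$ has first three moments $0,1,0$. This settles the cases of one and two points.

Suppose there are three. Since $(u^2-1)\phi(u)\le2e^{-3/2}<0.45$, each point has $(1-u_i^2)\phi(u_i)<0.9$. Hence $|u_i|>\frac14$. After a reflection the points are $-v<0<a\le c$. With $g(u)=u\phi(u)$,

$$g(v)=g(a)+g(c),\qquad v^2g(v)=a^2g(a)+c^2g(c).$$

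Hence $a<v<c$. Also $c>\sqrt3$, since $u^2g(u)$ increases on $(0,\sqrt3)$.

Put $\varepsilon=1/c$, $d=v-a$ and $s=v+a$. The probability measure $(1-\varepsilon u)\,d\mu$ is supported on $\{-v,a\}$, with mean $-\varepsilon$ and second moment 1. Therefore

$$av=1-\varepsilon d,\qquad e^{sd/2}=\frac{\phi(a)}{\phi(v)}=\frac{(1+\varepsilon v)(v-\varepsilon)}{(1-\varepsilon a)(a+\varepsilon)}.$$

In particular $a<1$, so $g(v)>g(a)>g(\frac14)>g(\frac94)$. Thus $v<\frac94$ and $d<2$. The last display also gives

$$\tanh\frac{sd}4=\frac ds\cdot\frac P{P+2\varepsilon^2},\qquad P=1+\varepsilon d-3\varepsilon^2,$$

and so $P>0$. Put $\sigma=s^2/4=1+\tau$, where $\tau=d^2/4-\varepsilon d\in(-\frac13,1)$. The inequality $\tanh y>y/(1+y^2/3)$ for $y>0$ yields

$$2\varepsilon^2\sigma<P\{\varepsilon d-(3-\sigma)d^2/12\}\le3P\varepsilon^2/(3-\sigma).$$

Hence $2\sigma(3-\sigma)<3P$, that is,

$$1<3\varepsilon d-9\varepsilon^2-2\tau+2\tau^2.$$

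If $\tau\ge0$, the right side is at most $3\varepsilon d-9\varepsilon^2\le d^2/4$. If $\tau<0$, it is at most

$$3\varepsilon d-9\varepsilon^2-3\tau=6\varepsilon d-9\varepsilon^2-\tfrac34d^2\le d^2/4.$$

Both contradict $d<2$. $\square$

*The kernel.* Let $V(s)=0$ for $s\le0$, and $V(s)=e^{-1/s}/(1-s)$ for $0<s<1$. For $L\ge2$ put $\rho=L+1$ and

$$\Phi(u)=u\phi(u)e^{-V(u-L)}\quad(0\le u<\rho),\qquad K(u)=\int_{|u|}^\rho\Phi\quad(|u|<\rho).$$

Set $K=0$ elsewhere; its normalisation is immaterial. The kernel is infinitely differentiable, with $\chi<0$ for $|u|<1$ and $\chi>0$ for $1<|u|<\rho$. On $[-L,L]$ we have $\psi=\phi'$, and so

$$\chi'+u\chi+2\psi=0\qquad(|u|\le L).\tag{4.7}$$

Below, $C$ does not depend on $L$. On $[2,\rho)$ the function $W=-\log\Phi$ satisfies $W\ge1$, $W'\ge1$, $u\le2W$, and $|W^{(l)}|\le CW^4$ for $l\le3$. Since $\chi=W'\Phi\geq\Phi$,

$$|\chi'|+|\chi''|+|(u\chi)'|\le CW^{13}\Phi\le C\chi\Phi^{-1/4}.$$

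Regard $\chi$, $\chi'$ and $u\chi$ on $[2,\rho]$ as functions of $\Phi$. They vanish at $\Phi=0$ and have derivatives bounded by $C\Phi^{-1/4}$.

For two points with $|t|,|t'|\ge2$, let $e_1,\dots,e_4$ be their contributions to $s_1,\dots,s_4$, and put $z=\max\{|\psi(t)|,|\psi(t')|\}$. If $z=0$, all the $e_l$ vanish. Otherwise, since $\psi$, $\chi'$ and $u\chi$ are odd, integration gives

$$|e_1|\le2z,\qquad0\le e_2\le Cz^{3/4},\qquad|e_3|+|e_4|\le Cz^{-1/4}|e_1|.\tag{4.8}$$

*Claim.* For large $L$ the following holds. Suppose $u\in\mathbb R^4$ has $s_1=s_2=0$ and $s_3s_4\ge0$, with some $|u_i|<\rho$ and some $|u_i|\in[L,\rho]$. Then $u$ is a rearrangement of $(b,-b,t,-t)$ with $|b|,|t|<\rho$, or of $(1,-1,t,t')$ with $|t|=\rho\le|t'|$.

If not, take counterexamples with $L\to\infty$ whose coordinates converge in $[-\infty,\infty]$. By (4.7) and the tail bounds, $s_3+s_4\to0$. Since $s_3s_4\ge0$, also $s_3\to0$. At least one limit is infinite. At least one is finite, because $s_2=0$ forces some $|u_i|\le1$. By Lemma 4.5, the points are $x\pm b$, $t$ and $t'$, where $x\to0$, $b\to1$ and $|t|,|t'|\to\infty$.

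Let $\tilde s_l$ denote the sums over the two points $x\pm b$. The function $\tilde s_1$ is odd in $x$, with derivatives $\tilde s_2$ and $\tilde s_3$. Therefore

$$\tilde s_1=x\tilde s_2+O(|x|^3),\qquad\tilde s_3=\{2\phi^{(4)}(1)+o(1)\}x,\qquad\phi^{(4)}(1)\ne0.$$

Moreover $\tilde s_1=-e_1$, $\tilde s_2=-e_2$, and by (4.7),

$$|\tilde s_3+e_3|=|s_3|\le|s_3+s_4|=|e_3+e_4+2e_1|.$$

If $z=0$ these relations give $x=0$ and $b=1$. If $z>0$ then (4.8) gives $|x|\le Cz^{-1/4}|e_1|$, and so

$$|e_1|\le|x|e_2+C|x|^3\le C(z^{1/2}+z^{5/4})|e_1|.$$

As $z\to0$, this forces $e_1=0$, whence $x=0$ and $t'=-t$. In both cases $u$ has one of the stated forms, and the claim follows.

*Monotonicity.* Fix such an $L$. If $n<4$, pad the configuration with points outside $[-\rho,\rho]$. Each exceptional form in the claim imposes a linear relation on the data, so almost surely neither occurs at any $(x,h)$.

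Near a point where $\hat f_h=0$, the estimator is convex for all nearby bandwidths, and has no modes. At a zero of $(F,F_x)$ where $\hat f_h>0$ there are two possibilities. The first is that $s_3s_4<0$, and a mode is destroyed. The second is that no $|u_i|$ lies in $[L,\rho]$. Then, locally, $h^{-2}F$ is a nonzero analytic solution of the heat equation in $(x,h^2/2)$.

Sturm's theorem states that such a solution has a nonincreasing number of sign changes on any interval at whose ends it does not vanish [see Angenent (1988)]. The number of downcrossings there is then nonincreasing too. By compactness $N$ is nonincreasing near every $h$, and hence on $(0,\infty)$.

4.4. *Proof of Theorem* 2.3. (a) Put $\Gamma=(\psi,\chi,\chi',u\chi)$. By Lemma 4.4, $\Gamma(J\setminus\Sigma)$ lies in no closed half-space through the origin. It therefore generates $\mathbb R^4$ as a convex cone.

Since $\chi$ vanishes somewhere in $J$, the ratio $\chi'/\chi$ is unbounded. Choose $v_1,\dots,v_5\in J\setminus\Sigma'$ at which it takes distinct values. Representing $(0,0,1,1)-\sum_{l\le5}\Gamma(v_l)$ in the cone, we obtain a finite sum

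$$\sum_lc_l\Gamma(v_l)=(0,0,1,1),\qquad c_l>0,$$

that includes these five points. Replace the $c_l$ by nearby rationals. By the implicit function theorem, small movements of $v_1$ and $v_2$ restore the first two equations, while the last two components stay positive. Clearing denominators and repeating points gives a fold birth. Now apply Lemma 4.3.

(b) Up to normalisation, take $K(u)=\int_0^\infty\phi(u-s)e^{-\varepsilon s}\,ds$. Then $\psi=\phi-\varepsilon K$ and $(e^{\varepsilon u}K^{(l)})'=e^{\varepsilon u}\phi^{(l)}$, from which (2.2) follows. For $u\ge0$ and small $\varepsilon$,

$$ce^{-\varepsilon u}\le K(u)\le Ce^{-\varepsilon u},$$

with absolute constants. Let $n\le n_0$ and suppose $s_1=s_2=0$. Then

$$\sum\phi(u_i)=\varepsilon\sum K(u_i),\qquad\sum u_i\phi(u_i)=0,$$

$$s_3=\sum(u_i^2-1)\phi(u_i),\qquad s_4=-\sum u_i^2\phi(u_i)+\varepsilon^2\sum u_iK(u_i).$$

Since $K\le\sqrt{2\pi}$, the first equation shows that $u_*=\min|u_i|\to\infty$ as $\varepsilon\to0$, uniformly over such configurations. Hence $s_3>0$ for small $\varepsilon$.

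Some $u_i$ lies in $(0,1/\varepsilon]$. Otherwise, for small $\varepsilon$,

$$\varepsilon\sum K(u_i)\le\sum|u_i|\phi(u_i)=2\sum_{u_i>0}u_i\phi(u_i)<\varepsilon\sum K(u_i).$$

Consequently $\sum K(u_i)\ge c/e$, and $s_4\le-u_*^2\varepsilon c/e+Cn_0\varepsilon<0$. Every degenerate critical point therefore destroys a mode, and $N$ is nonincreasing.

4.5. *Proof of Theorem* 3.1. By Section 4.4 there is a fold birth $u^0$. The function $F_0(t,r)=\sum_i\psi\{(t+u_i^0)/r\}$ emerges in a rectangle $Q\subset\mathbb R\times[\frac12,2]$. Put $h_0=4Cn^{-1/5}$ and

$$Z_n(t,r)=(nh_0)^{-1/2}F(x_0+h_0t,h_0r).$$

By Taylor expansion of $f$ and the central limit theorem, $Z_n$ converges weakly in $C(Q)$ to

$$Z(t,r)=\int\psi\Big(\frac{t-v}r\Big)\big\{f(x_0)^{1/2}\,dW(v)+\tfrac12(4C)^{5/2}f''(x_0)v^2\,dv\big\},$$

where $W$ is a two-sided Brownian motion. Tightness holds because $\psi$ is Lipschitz with compact support, so that the fourth moment of a centred increment is bounded by a constant times the fourth power of the distance.

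By the Cameron–Martin theorem, the support of $Z$ contains every function $\int\psi\{(t-v)/r\}g(v)\,dv$ with $g\in L^2$. It therefore contains $F_0$, which is a uniform limit of such functions. Emergence is an open property, so the probability that $Z_n$ emerges in $Q$ has a positive lower limit.

There are five intervals in $J\setminus\Sigma'$ on which $\chi'/\chi$ has disjoint ranges. The largest spacing of the data near $x_0$ is $o_p(h_0)$. So, with probability tending to 1, each of these intervals contains some $u_i$ at every point of the rescaled rectangle, and (G) holds there. Lemmas 4.2 and 4.1 now give an increase of $N$ at a bandwidth of at least $h_0/2>Cn^{-1/5}$.
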